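\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Proj}{{\mathbb P}}
\newcommand{\0}{{\mathbf 0}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Finite Pull-backs of Singular Foliations\\ in Arbitrary Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=14pt
\maketitle

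\begin{abstract}
Let $F$ be a finite holomorphic map between smooth germs of the same dimension. Giraldo and Roeder proved that a singular foliation of codimension one remains singular when it is pulled back by $F$. We prove this in every codimension, and without integrability. In fact, we show that the local ring of the singular scheme of a distribution is a direct summand of that of its pull-back; in particular, the Milnor number cannot drop. We also show that the multiplicity cannot drop, for foliations by curves and arbitrary $F$, and for distributions of any rank when the local algebra of $F$ is graded. We give an application to foliations which are preserved by an endomorphism.
\end{abstract}

\section{The Theorem of Giraldo and Roeder and the Problem in Higher Codimension}\label{sec:intro}

Let $X$ and $Y$ be two copies of the germ $(\C^n,\0)$, and let $F:X\to Y$ be a finite holomorphic map. We write $\cO_X$ and $\cO_Y$ for the local rings, $\fm$ for the maximal ideal of $\cO_X$, and $\fq$ for the ideal $(F_1,\dots,F_n)$.

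\medskip

Can a singularity in $Y$ disappear when it is pulled back to $X$? For analytic sets, with their preimages given the reduced structure, this question goes back to Ebenfelt and Rothschild \cite{ER}, and it was studied further by Lebl \cite{Lebl} and Denkowski \cite{Denk}. Here, we are concerned with the same question for foliations.

A foliation of rank $r$ on $Y$ is defined by an $r$-vector field whose coefficients have no common factor, and it is singular where all of these coefficients vanish. To pull it back, one lifts it over the unramified points of $F$, and then removes all common factors. It is this last step which makes the question non-trivial. For instance, the non-finite map $(x_1,x_2)\mapsto(x_1,x_1x_2)$ turns the radial foliation into the regular foliation $dx_2=0$.

For finite maps, the answer is known in codimension one.

\begin{thm}[Giraldo--Roeder, \cite{GR}]\label{thm:GR}
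The reduced preimage under $F$ of a singular hypersurface germ is singular. The pull-back under $F$ of a singular foliation of codimension one is singular.
\end{thm}

For hypersurfaces, there is also a numerical statement.

\begin{thm}[Jelonek; see \cite{JPA}]\label{thm:jel}
Suppose that $g\in\cO_Y$ and $h\in\cO_X$ are irreducible, that they have at most isolated critical points, and that $V(h)=F^{-1}(V(g))$ as sets. Then the Milnor numbers satisfy $\mu(h)\geq\mu(g)$.
\end{thm}

Jelonek, Jorge P\'erez, and Ara\'ujo dos Santos \cite{JPA} give an algebraic proof of Theorem~\ref{thm:jel} which uses the trace of differential forms, and they go on to compare the Segre numbers of the two Jacobian ideals when the singularities are not isolated. In the theory of foliations, Druel \cite{Druel} used the trace to descend weak regularity along finite covers whose branch divisor is invariant under the foliation. Thus the idea of summing over the fibers of $F$, which we use below, is not new.

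To our knowledge, it has remained open whether the second statement of Theorem~\ref{thm:GR} holds in higher codimension, and whether it has a numerical form.

\bigskip

\noindent{\bf Summary of What is Proved Below}

\medskip

Integrability plays no role in our arguments, and so we work with a distribution $\cD$ on $Y$ of any rank $r$, where $0<r<n$. Its singular scheme $\Sigma\cD$, Milnor number $\mu(\cD)$, and multiplicity $\nu(\cD)$ are recalled in Section~\ref{sec:basics}. We make no assumption on the position of $\cD$ relative to the branch divisor.

\medskip

\noindent{\bf Main Theorem 1} (Theorem~\ref{thm:main1}). {\it The $\cO_Y$-module $\cO_{\Sigma\cD}$ is a direct summand of $\cO_{\Sigma F^*\cD}$, and the same is true of the tangent, normal, and conormal modules. In particular, if $\cD$ is singular, then so is $F^*\cD$, and $\mu(F^*\cD)\geq\mu(\cD)$.}

\medskip

This answers the question in all codimensions. The proof is short. The distribution determines a factorization of the Jacobian determinant of $F$ into two holomorphic factors; one factor gives the inclusion of the summand, and the other gives the projection.

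A splitting over $\cO_Y$ does not by itself control the $\fm$-adic filtration, and so the multiplicity requires other arguments. Let $k$ be the order of $F$, i.e., the largest integer such that $\fq\subseteq\fm^k$. We say that {\it the local algebra of $F$ is graded} if, in some coordinates on $X$, the ideal $\fq$ is generated by polynomials which are weighted homogeneous for one system of positive weights.

\medskip

\noindent{\bf Main Theorem 2} (Theorem~\ref{thm:main2}). {\it Suppose that $\cD$ is singular.
\begin{enumerate}
\item We have $\nu(F^*\cD)\geq k\,(\nu(\cD)-r)+1$. In particular, if $\cD$ is a foliation by curves, then $\nu(F^*\cD)\geq\nu(\cD)$.
\item If the local algebra of $F$ is graded, then $\nu(F^*\cD)\geq\nu(\cD)$ in every rank.
\end{enumerate}}

\medskip

We do {\bf not} prove that $\nu(F^*\cD)\geq\nu(\cD)$ in complete generality; Remark~\ref{rem:left} describes what is left. In Section~\ref{sec:appl}, we show that the singular set of a distribution which is preserved by a finite endomorphism is totally invariant.

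\section{Basics of Distributions and Residues}\label{sec:basics}

We fix coordinates $x$ on $X$ and $y$ on $Y$. We let $d$ be the degree of $F$, $DF$ the Jacobian matrix, and $J:=\det DF$. Every $\cO_X$-module is an $\cO_Y$-module via $F$.

\begin{defn}\label{def:dist}
A {\bf distribution $\cD$ of rank $r$} on $Y$ is given by a holomorphic $r$-vector field
$$\Theta=\sum_{|I|=r}a_I\,\frac{\partial}{\partial y_I}$$
which is decomposable at generic points, and whose coefficients have no common factor. The field $\Theta$ is determined up to a unit. At a point $y$ where $\Theta(y)\neq0$, it defines an $r$-plane $\cD_y$. If this field of planes is integrable, then $\cD$ is a {\bf foliation}.

The {\bf singular scheme} $\Sigma\cD$ is defined by the ideal $\fa:=(a_I)$; it has codimension at least $2$. We say that $\cD$ is {\bf singular} if $\fa\neq\cO_Y$. The {\bf Milnor number} and the {\bf multiplicity} are
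$$\mu(\cD):=\dim_\C\cO_Y/\fa\qquad\text{and}\qquad \nu(\cD):=\min_I\,\ord_\0 a_I,$$
where $\mu(\cD)=\infty$ if the singularity is not isolated.

The {\bf tangent module} $T_\cD$ consists of the vector fields in $T_Y\cong\cO_Y^n$ which lie in $\cD_y$ for generic $y$. The {\bf normal module} is $N_\cD:=T_Y/T_\cD$. The {\bf conormal module} $N^*_\cD$ consists of the $1$-forms which vanish on $\cD_y$ for generic $y$.
\end{defn}

Contracting $\Theta$ with a volume form yields an $(n-r)$-form with the same coefficients, up to sign. Hence, one obtains the same invariants if one prefers to define $\cD$ by a form.

\begin{defn}
The {\bf pull-back} $\cD':=F^*\cD$ is the distribution on $X$ such that $\cD'_x=DF(x)^{-1}(\cD_{F(x)})$ for generic $x$. We let $\Theta'$ be an $r$-vector field which defines $\cD'$, and we let $\fa'\subseteq\cO_X$ be the ideal of its coefficients.
\end{defn}

\begin{exm}\label{exm:run}
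Let $F(x)=(x_1^2,x_2,x_3)$, and let $\cD$ be the foliation by curves given by
$$\Theta=y_1y_2\frac{\partial}{\partial y_1}+y_2^2\frac{\partial}{\partial y_2}+y_1y_3\frac{\partial}{\partial y_3}.$$
Then we may take
$$\Theta'=\frac12x_1x_2\frac{\partial}{\partial x_1}+x_2^2\frac{\partial}{\partial x_2}+x_1^2x_3\frac{\partial}{\partial x_3}.$$
Thus, $\fa=(y_1y_2,\,y_2^2,\,y_1y_3)$ and $\fa'=(x_1x_2,\,x_2^2,\,x_1^2x_3)$. Note that $\fa'$ is {\bf not} contained in $\fa\cO_X$, and so the two singular schemes cannot be compared simply by using the flatness of $F$.
\end{exm}

We need some classical facts about residues. If $G=(G_1,\dots,G_n)$ has an isolated zero at $p$, and $\varphi$ is holomorphic at $p$, we write
$$\res_p[\varphi;G]:=\frac1{(2\pi i)^n}\int_{|G_1|=\dots=|G_n|=\epsilon}\frac{\varphi\,dx_1\wedge\dots\wedge dx_n}{G_1\cdots G_n},$$
where the integral is taken near $p$. For the following proposition, see Chapter~5 of \cite{GH}, or \cite{Tsikh}.

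\begin{prop}\label{prop:res}\hfill
\begin{enumerate}
\item For $\varphi\in\cO_X$, the function
$$(\Res\varphi)(y):=\sum_{F(x)=y}\frac{\varphi(x)}{J(x)},$$
defined at the regular values of $F$, extends holomorphically to $Y$. The resulting map $\Res:\cO_X\to\cO_Y$ is $\cO_Y$-linear, and $\Res J=d$.

\item If $\varphi$ belongs to the ideal $(G_1,\dots,G_n)$ at $p$, then $\res_p[\varphi;G]=0$.

\item {\rm (Transformation law)} If $G(x)=M(x)(x-p)$ for a holomorphic matrix $M$, then $\res_p[\varphi\det M;G]=\varphi(p)$.

\item {\rm (Continuity)} Let $G$ and $\varphi$ be holomorphic near a closed ball $B$ whose center is the only zero of $G$ in $B$. Fix a sufficiently small $\epsilon>0$, and let $\Gamma:=\{x\in B\ |\ |G_1(x)|=\dots=|G_n(x)|=\epsilon\}$. If the holomorphic map $\widetilde G$ is sufficiently close to $G$ on $B$, then $\widetilde G$ has finitely many zeroes $p$ in $B$, and
$$\sum_p\res_p[\varphi;\widetilde G]=\frac1{(2\pi i)^n}\int_\Gamma\frac{\varphi\,dx_1\wedge\dots\wedge dx_n}{\widetilde G_1\cdots\widetilde G_n}.$$
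\end{enumerate}
\end{prop}

\section{The Two Factors of the Jacobian and the First Main Theorem}\label{sec:main1}

Both main theorems rest on the following lemma.

\begin{lem}\label{lem:uw}
There exist $u,w\in\cO_X$ such that
\begin{enumerate}
\item $\Lambda^r(DF)\,\Theta'=w\cdot(\Theta\circ F)$;
\item $uw=J$;
\item $w\,\fa\cO_X\subseteq\fa'$ and $u\,\fa'\subseteq\fa\cO_X$.
\end{enumerate}
\end{lem}

\begin{proof}
At a generic point, $\Lambda^r(DF)\,\Theta'$ and $\Theta\circ F$ define the same $r$-plane. Therefore, Item~1 holds for a non-zero meromorphic function $w$. Each product $w\cdot(a_I\circ F)$ is holomorphic, and so $w$ is holomorphic outside of $F^{-1}(V(\fa))$. Because $F$ is finite, this set has codimension at least $2$; hence, $w\in\cO_X$. The coefficients of the left side of Item~1 lie in $\fa'$, which gives the first inclusion in Item~3.

Now let $u:=J/w$. Inverting Item~1, we obtain
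$$u\,\Theta'=J\,\Lambda^r(DF^{-1})\,(\Theta\circ F).$$
By Jacobi's formula for the minors of an inverse matrix, the entries of $J\,\Lambda^r(DF^{-1})$ are, up to sign, the $(n-r)\times(n-r)$ minors of $DF$. In particular, they are holomorphic. Thus, the coefficients of $u\Theta'$ lie in $\fa\cO_X$. It follows that $u$ is holomorphic outside of $V(\fa')$, hence everywhere, and that the second inclusion in Item~3 holds.
\end{proof}

\begin{thm}\label{thm:main1}
The $\cO_Y$-modules $\cO_Y/\fa$, $T_\cD$, $N_\cD$, and $N^*_\cD$ are direct summands of $\cO_X/\fa'$, $T_{\cD'}$, $N_{\cD'}$, and $N^*_{\cD'}$, respectively.

In particular, if $\cD$ is singular, then $F^*\cD$ is singular, and $\mu(F^*\cD)\geq\mu(\cD)$.
\end{thm}

\begin{proof}
Define $\cO_Y$-linear maps $\iota:\cO_Y\to\cO_X$ and $\tau:\cO_X\to\cO_Y$ by
$$\iota(b):=w\cdot(b\circ F)\qquad\text{and}\qquad\tau(\varphi):=\Res(u\varphi).$$
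By Item~3 of Lemma~\ref{lem:uw}, $\iota(\fa)\subseteq\fa'$ and $\tau(\fa')\subseteq\Res(\fa\cO_X)\subseteq\fa$. By Item~2 of the same lemma,
$$\tau(\iota(b))=b\,\Res(uw)=b\,\Res J=d\cdot b.$$
Therefore, $\iota$ induces a split injection $\cO_Y/\fa\to\cO_X/\fa'$. The last sentence of the theorem follows.

For vector fields, written as columns, define $\alpha:T_Y\to T_X$ and $\beta:T_X\to T_Y$ by
$$\alpha(\theta):=\adj(DF)\,(\theta\circ F)\qquad\text{and}\qquad\beta(\zeta):=\Res(DF\,\zeta),$$
where $\Res$ is applied to each entry. Then $\beta(\alpha(\theta))=d\cdot\theta$. At a generic point $x$, the vector $\alpha(\theta)(x)$ is a multiple of $DF(x)^{-1}\theta(F(x))$, and so $\alpha(T_\cD)\subseteq T_{\cD'}$. At a generic point $y$, the vector $\beta(\zeta)(y)$ is a linear combination of the vectors $DF(x)\zeta(x)$ for $x\in F^{-1}(y)$, and so $\beta(T_{\cD'})\subseteq T_\cD$. This proves the claims for the tangent and normal modules.

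For $1$-forms, written as rows, we use the maps $\eta\mapsto(\eta\circ F)\,DF$ and $\eta'\mapsto\Res(\eta'\adj(DF))$. Their composition is again multiplication by $d$. The first map is the usual pull-back. At a generic point $y$, the second map gives the sum of the covectors $\eta'(x)DF(x)^{-1}$ over $x\in F^{-1}(y)$. Hence, both maps preserve the conormal modules.
\end{proof}

\begin{exm}\label{exm:run2}
In Example~\ref{exm:run}, we have $w=1$ and $u=J=2x_1$. If we write $\varphi=\varphi_0\circ F+x_1\cdot(\varphi_1\circ F)$, then $\tau(\varphi)=2\varphi_0$, and the splitting is
$$\cO_X/\fa'\ \cong\ \cO_Y/\fa\ \oplus\ \cO_Y/(y_2,\,y_1y_3).$$
\end{exm}

Since Theorem~\ref{thm:main1} compares modules, and not merely their lengths, it remains informative when the singularities are not isolated.

\begin{cor}\label{cor:depth}
Let $M$ be one of the four modules attached to $\cD$ in Theorem~\ref{thm:main1}, and let $M'$ be the corresponding module for $F^*\cD$. Then,
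\begin{enumerate}
\item for all $i$, the local cohomology $H^i_{\{\0\}}(M)$ is a direct summand of $H^i_{\{\0\}}(M')$;
\item the projective dimension of $M$ over $\cO_Y$ is at most that of $M'$ over $\cO_X$.
\end{enumerate}
In particular, if the tangent module (resp., conormal module) of $F^*\cD$ is free, then so is that of $\cD$.
\end{cor}

\begin{proof}
As $\fq$ is $\fm$-primary, the local cohomology of $M'$ at the origin is the same over $\cO_X$ as over $\cO_Y$. Item~1 follows. It implies that the depth of $M$ is at least that of $M'$. Both rings are regular of dimension $n$, and so Item~2 follows from the Auslander--Buchsbaum formula.
\end{proof}

The proof of Theorem~\ref{thm:main1} also shows that equality of the Milnor numbers is very restrictive.

\begin{cor}\label{cor:equal}
Suppose that $0<\mu(F^*\cD)=\mu(\cD)<\infty$. Then $w$ is a unit and $\fq+\fa'=\fm$. If, in addition, $DF(\0)=0$, then $\mu(\cD)=1$.
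\end{cor}

\begin{proof}
The injection $\cO_Y/\fa\to\cO_X/\fa'$ must be bijective. Thus, $w$ generates $\cO_X/\fa'$ over $\cO_Y$, and so $w$ spans the non-zero vector space $\cO_X/(\fq+\fa')$. This proves the first claim. If $\fq\subseteq\fm^2$, then Nakayama's Lemma gives $\fa'=\fm$.
\end{proof}

The source and target need not have the same dimension, provided that the fibers have the expected dimension.

\begin{cor}
Let $\Phi:(\C^N,\0)\to(\C^n,\0)$ be holomorphic, and suppose that $\dim\Phi^{-1}(\0)=N-n$. If $\cD$ is singular, then $\Phi^*\cD$ is singular.
\end{cor}

\begin{proof}
Suppose that $\Phi^*\cD$ is regular at $\0$. It has codimension $n-r$. A generic linear subspace $W\subseteq\C^N$ of dimension $n$ is transverse to $(\Phi^*\cD)_\0$, and meets $\Phi^{-1}(\0)$ in an isolated point. Hence, $F:=\Phi_{|_W}$ is finite, and the planes $(\Phi^*\cD)_x\cap W$ form a regular distribution on $W$ near $\0$. At a generic point $x$ of $W$, the map $F$ is a local isomorphism and $F(x)\notin\Sigma\cD$, and so this regular distribution is $F^*\cD$. This contradicts Theorem~\ref{thm:main1}.
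\end{proof}

\begin{rem}
Suppose that $g\in\cO_Y$ and $h\in\cO_X$ are reduced, and that $g\circ F=h^e$. If $\cD$ is the foliation by the fibers of $g$, then $\fa$ and $\fa'$ are the Jacobian ideals of $g$ and $h$. Thus, the Jacobian ring of $g$ is a direct summand of that of $h$, whatever the dimensions of the critical loci may be. For isolated critical points, this is Theorem~\ref{thm:jel}.
\end{rem}

\begin{exm}
It is conjectured in \cite{JPA} that, for hypersurfaces, no Segre number of the Jacobian ideal can drop under a finite pull-back. We do not settle that conjecture. However, Example~\ref{exm:run} shows that its analogue for foliations is false.

The last Segre number of an ideal is its $j$-multiplicity, which is non-zero if and only if the analytic spread is $n$; see \cite{AM}. In Example~\ref{exm:run}, the ideal $\fa$ is generated by three quadrics whose Jacobian determinant is $2y_1y_2^2$. These quadrics are therefore algebraically independent, and $\fa$ has analytic spread $3$. On the other hand, the generators of $\fa'$ satisfy
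$$x_2^2\cdot x_1^2x_3=x_3\,(x_1x_2)^2\in\fm\,(\fa')^2,$$
and so $\fa'$ has analytic spread at most $2$. Hence, the last Segre number drops to zero.
\end{exm}

\section{The Multiplicity of a Pull-back}\label{sec:main2}

We need two lemmas. The first tells us that a growth estimate on $X$ may be checked over a single open cone in $Y$. Below, $B(p,\rho)$ is the open ball with center $p$ and radius $\rho$, and $C$ denotes various constants.

\begin{lem}\label{lem:cone}
Let $a\in\cO_X$, let $v\in\C^n$, and let $c$ and $\gamma$ be positive real numbers. Suppose that, for all small $t>0$, we have $|a(x)|\leq Ct^\gamma$ whenever $F(x)\in B(tv,ct)$. Then $|a(x)|\leq C|F(x)|^\gamma$ for all $x$ near $\0$. In particular, $\ord_\0a\geq k\gamma$.
\end{lem}

\begin{proof}
For $1\leq j\leq d$, let $s_j(y)$ be the $j$-th elementary symmetric function of the values of $a$ on $F^{-1}(y)$, counted with multiplicities. Then $s_j\in\cO_Y$, and $|s_j(ty)|\leq Ct^{j\gamma}$ for $y\in B(v,c)$. If $s_j\neq0$, its initial homogeneous form does not vanish identically on $B(v,c)$. Therefore, $\ord_\0s_j\geq j\gamma$, and $|s_j(y)|\leq C|y|^{j\gamma}$ for all $y$ near $\0$.

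The number $a(x)$ is a root of the monic polynomial whose other coefficients are the $(-1)^js_j(F(x))$. Hence,
$$|a(x)|\leq2\max_j|s_j(F(x))|^{1/j}\leq C|F(x)|^\gamma.$$
The last claim follows from $|F(x)|\leq C|x|^k$.
\end{proof}

The second lemma extends the classical fact that $J\notin\fq$, which is the case $m=1$.

\begin{lem}\label{lem:colon}
Suppose that the local algebra of $F$ is graded. If $a\in\cO_X$ and $aJ\in\fq^m$, then $a\in\fm^m$.
\end{lem}

\begin{proof}
A change of coordinates on $X$ multiplies $J$ by a unit. Thus, we may assume that $\fq$ is generated by polynomials in $x$ which are weighted homogeneous for positive weights $\lambda_1,\dots,\lambda_n$. Let $E:=\sum_j\lambda_jx_j\,\partial/\partial x_j$, and let $G_i:=E(F_i)$.

The derivation $E$ preserves $\fq$ and $\fm\fq$. It acts invertibly on $\fq/\fm\fq$, since this space is spanned by eigenvectors with positive eigenvalues. The $F_i$ span $\fq/\fm\fq$, and so the $G_i$ do as well. By Nakayama's Lemma, $\fq=(G_1,\dots,G_n)$. Furthermore,
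$$G(x)=M(x)\,x,\qquad\text{where }M:=DF\cdot\operatorname{diag}(\lambda_1,\dots,\lambda_n).$$
As $\det M$ is a non-zero constant multiple of $J$, our hypothesis is that $\varphi:=a\det M$ lies in $\fq^m$.

Choose $B$ and $\Gamma$ for $G$ as in Item~4 of Proposition~\ref{prop:res}. For $z\in\C^n$ near $\0$, consider the perturbation
$$G^z(x):=G(x)-M(x)z=M(x)(x-z).$$
One zero of $G^z$ is $z$ itself and, by the transformation law, $\res_z[\varphi;G^z]=a(z)$. Let $p$ be any other zero. We have $\adj(M)\,G^z=(\det M)(x-z)$, and some $x_j-z_j$ is a unit at $p$. Therefore, $\det M$ belongs to the ideal of $G^z$ at $p$, and $\res_p[\varphi;G^z]=0$. By continuity, we find that
$$a(z)=\frac1{(2\pi i)^n}\int_\Gamma\frac{\varphi\,dx_1\wedge\dots\wedge dx_n}{\prod_i\big(G_i-(Mz)_i\big)}.$$

For small $z$, we may expand each factor in a geometric series which converges uniformly on $\Gamma$. This yields
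$$a(z)=\sum_{b\in{\mathbb N}^n}\res_\0\big[\varphi\cdot(Mz)^b\,;\ G_1^{b_1+1},\dots,G_n^{b_n+1}\big].\leqno(\dagger)$$
The term of $(\dagger)$ with index $b$ is a homogeneous polynomial of degree $|b|$ in $z$. If $|b|<m$, then every monomial of degree $m$ in the $G_i$ is divisible by some $G_i^{b_i+1}$. Hence, $\varphi\in(G_1^{b_1+1},\dots,G_n^{b_n+1})$, and the term vanishes. Thus, $a\in\fm^m$.
\end{proof}

We can now compare the multiplicities.

\begin{thm}\label{thm:main2}
Let $\cD$ be a singular distribution of rank $r$, and let $k$ be the order of $F$.
\begin{enumerate}
\item We have $\nu(F^*\cD)\geq k\,(\nu(\cD)-r)+1$. In particular, if $r=1$, then $\nu(F^*\cD)\geq\nu(\cD)$.
\item If the local algebra of $F$ is graded, then $\nu(F^*\cD)\geq\nu(\cD)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\nu:=\nu(\cD)$, and let $a$ be any coefficient of $\Theta'$.

\medskip

\noindent Proof of Item 1:

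By Theorem~\ref{thm:main1}, $\nu(F^*\cD)\geq1$, and so we may assume that $\nu\geq r$. Since $\fq$ contains a power of $\fm$, there exists $\kappa>0$ such that $|x|\leq C|F(x)|^\kappa$ near $\0$.

Let $\delta\in\cO_Y$ be a non-zero germ which vanishes on the critical values of $F$. Choose $v\in\C^n$ and $c>0$ so that the initial form of $\delta$ has no zeroes on the closure of $B(v,2c)$. For all small $t>0$, the ball $B(tv,2ct)$ contains no critical values. Over this ball, $F$ therefore has $d$ holomorphic inverse branches. Let $\sigma$ be any one of them.

We have $|\sigma|\leq Ct^\kappa$ on $B(tv,2ct)$. By the Cauchy estimates, $\|D\sigma\|\leq Ct^{\kappa-1}$ on $B(tv,ct)$. Item~1 of Lemma~\ref{lem:uw} says that
$$\Theta'(\sigma(y))=w(\sigma(y))\cdot\Lambda^r(D\sigma(y))\,\Theta(y).$$
The function $w$ is bounded, and $|\Theta(y)|\leq Ct^\nu$ on $B(tv,ct)$. Consequently,
$$|a(\sigma(y))|\leq Ct^{\,\nu-r+r\kappa}\qquad\text{for all }y\in B(tv,ct).$$
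By Lemma~\ref{lem:cone}, $\ord_\0a\geq k(\nu-r+r\kappa)>k(\nu-r)$. As orders are integers, this proves the inequality. If $r=1$, we have $k(\nu-1)+1\geq\nu$.

\medskip

\noindent Proof of Item 2:

By Items~2 and 3 of Lemma~\ref{lem:uw},
$$aJ=w\cdot(ua)\in\fa\cO_X\subseteq\fq^\nu.$$
Lemma~\ref{lem:colon} now gives $a\in\fm^\nu$.
\end{proof}

\begin{exm}
For foliations by curves, Item~1 is sharp for all $k$ and $\nu$. Take $F=(x_1^k,\dots,x_n^k)$ and $\Theta=\sum_iy_i^\nu\,\partial/\partial y_i$. Then $\Theta'=\sum_ix_i^{k(\nu-1)+1}\,\partial/\partial x_i$.
\end{exm}

\begin{rem}\label{rem:left}
The hypothesis of Item~2 concerns only the ideal $\fq$; the map $F$ itself need not be weighted homogeneous. For instance, the hypothesis holds whenever $DF(\0)$ has corank at most one, since then $\fq=(x_1,\dots,x_{n-1},x_n^d)$ in suitable coordinates. It also holds for every unfolding of a weighted homogeneous finite map. The conclusion of Item~2 passes to compositions of such maps.

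We do not know whether $\nu(F^*\cD)\geq\nu(\cD)$ always holds when $r\geq2$, $\nu(\cD)\geq2$, and the local algebra is not graded. Item~1 gives this inequality whenever $(k-1)\nu(\cD)\geq kr-1$.
\end{rem}

\section{An Application to Invariant Foliations}\label{sec:appl}

Foliations on projective surfaces which are preserved by a non-invertible rational map were classified by Favre and Pereira \cite{FP}. For finite maps, our results constrain the singularities of an invariant distribution in any dimension. Recall that a set $S$ is {\it totally invariant} under $F$ if $F^{-1}(S)=S$.

\begin{cor}\label{cor:inv}
Let $Z$ be a compact connected complex manifold, let $F:Z\to Z$ be a finite holomorphic map, and let $\cD$ be a distribution of rank $r$ on $Z$ such that $F^*\cD=\cD$. Then,
\begin{enumerate}
\item the set $\Sigma\cD$ is totally invariant;
\item if $p\in\Sigma\cD$ is a fixed point at which $DF(p)$ is nilpotent, then the multiplicity of $\cD$ at $p$ is at most $r$; and
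\item if, in addition, $p$ is an isolated point of $\Sigma\cD$, then the Milnor number of $\cD$ at $p$ is $1$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $S:=\Sigma\cD$. Applying Theorem~\ref{thm:main1} at each point of $Z$, we find that $F^{-1}(S)\subseteq S$. The analytic sets $F^{-j}(S)$ therefore form a decreasing sequence, which is eventually constant because $Z$ is compact. Choose $j$ so that $F^{-j-1}(S)=F^{-j}(S)$. As $F^j$ is surjective, $F^{-1}(S)=S$. This proves Item~1.

If $DF(p)$ is nilpotent, then some iterate of $F$ has order at least $2$ at $p$, and so there are iterates of arbitrarily large order $k$. All of them preserve $\cD$. By Theorem~\ref{thm:main2}, the multiplicity $\nu$ at $p$ satisfies $\nu\geq k(\nu-r)+1$ for all such $k$. Hence, $\nu\leq r$, which is Item~2. Item~3 follows by applying Corollary~\ref{cor:equal} to an iterate of order at least $2$.
\end{proof}

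\begin{cor}
Suppose that a non-constant endomorphism of $\Proj^n$ has no non-empty, proper, totally invariant algebraic subset. Then it preserves no foliation of rank $r$, where $0<r<n$.
\end{cor}

\begin{proof}
By Corollary~\ref{cor:inv}, an invariant foliation would have no singular points. Its normal bundle $N$ would be a quotient of the ample bundle $T\Proj^n$, and so $c_1(N)^n\neq0$. However, Bott's vanishing theorem \cite{Bott} says that a regular foliation of codimension $q$ satisfies $c_1(N)^{q+1}=0$, and here $q+1=n-r+1\leq n$.
\end{proof}

\end{document}
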